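\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{graphicx}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bigast}{\mathop{\scalebox{1.5}{\raisebox{-0.2ex}{$\ast$}}}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\LF}{L\text{-}\mathbf{F}}
\newcommand{\sd}{(\mathrm{sd})}
\newcommand{\FLe}{\mathsf{FL_e}}
\newcommand{\FLew}{\mathsf{FL_{ew}}}
\newcommand{\MALL}{\mathsf{MALL}}
\newcommand{\IMALL}{\mathsf{IMALL}}
\newcommand{\CPC}{\mathsf{CPC}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Cov}{\mathit{Cov}}
\newcommand{\Unc}{\mathit{Unc}}
\newcommand{\Err}{\mathit{Err}}
\newcommand{\Dup}{\mathit{Dup}}
\newcommand{\calS}{\mathcal{S}}
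\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title{Inequivalent Frege Systems for Linear Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any two Frege systems for classical propositional logic are polynomially equivalent. The same holds for intuitionistic logic and for several modal logics, although their Frege systems may contain admissible rules that are not derivable. We prove that this equivalence fails for the basic contraction-free logics, among them $\FLe$, $\FLew$, multiplicative--additive linear logic $\MALL$, and affine $\MALL$.

We first show that J\'onsson's semidistributive law is an admissible rule of each of these logics. Adding this single rule to the usual Frege system yields polynomial-size proofs of formulas of size $O(n)$ that otherwise require $2^{\Omega(n)}$ lines. The separation is unconditional, and the lower bound is optimal up to the constant in the exponent. We then show that admissible rules can express arbitrary non-termination facts. For every Turing machine that accepts no input, some Frege system for $\MALL$ has polynomial-size proofs of formulas encoding the bounded instances of this fact. Hence $\MALL$ has no strongest Frege system, unless classical logic has an optimal proof system.
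\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A Frege system proves the theorems of a logic from finitely many schematic axioms and rules. A logic has many such systems, so one of the first tasks of proof complexity is to determine whether the choice affects the lengths of proofs. For classical propositional logic, $\CPC$, Cook and Reckhow \cite{CR,Reckhow} showed that it does not: any two Frege systems simulate each other with polynomial overhead. Their theorem makes a lower bound for one Frege system a lower bound for all of them.

In a fixed language, the classical argument is short. Every rule that preserves tautologies is derivable, so each of its applications can be replaced by an instance of one fixed derivation. Non-classical logics usually have \emph{admissible} rules, which preserve theoremhood, that are not derivable. Such a rule may belong to a Frege system, and no local replacement removes it. Nevertheless, Mints and Kojevnikov \cite{MK} proved that all Frege systems for intuitionistic logic, $\IPC$, are equivalent, using Iemhoff's description of its admissible rules \cite{Iemhoff}. Je\v{r}\'abek \cite{Jer06} obtained the same result for an infinite family of modal logics that includes $\mathsf{K4}$, $\mathsf{S4}$, and $\mathsf{GL}$.

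For substructural and linear logics the question has, to our knowledge, remained open. Work in this area follows the convention of \cite{Jer09} and restricts attention to \emph{standard} Frege systems, whose rules are all derivable. Much is known under this convention. Building on the results of Hrube\v{s} \cite{Hrubes}, Jalali \cite{Jalali} proved exponential lower bounds for intuitionistic substructural logics. Akbar Tabatabai and Jalali \cite{ATJ} proved exponential size lower bounds for classical linear and affine logics, and Akbar Tabatabai \cite{AT} separated the extended Frege systems of many intuitionistic linear logics. These separations of Frege systems compare different logics. They leave open whether two Frege systems for the \emph{same} logic can differ in strength.

\subsection{Our Contribution}

We answer this question for the eight logics
\[
\FLe,\quad \FLew,\quad \mathsf{CFL_e},\quad \mathsf{CFL_{ew}},\quad \IMALL,\quad \mathsf{IMALL_w},\quad \MALL,\quad \mathsf{MALL_w},
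\]
which we call \emph{basic}. They are the variants of multiplicative--additive linear logic that are intuitionistic or classical, with or without weakening, and with or without the constants $\top$ and $\bot$. Table~\ref{tab:summary} places the answer next to the known results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}
\hline
Logic & All Frege systems equivalent? & Reference\\
\hline
$\CPC$ & yes & \cite{CR,Reckhow}\\
$\IPC$ & yes & \cite{MK}\\
$\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{GL}$, $\mathsf{S4Grz}$ & yes & \cite{Jer06}\\
\hline
each basic logic & no & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Equivalence of Frege systems in the usual language of the logic.}
\label{tab:summary}
\end{table}

\subsubsection{An Exponential Separation}

The separating rule is the \emph{semidistributive rule}
\[
\frac{B\to A\vee C\qquad C\to A\vee B}{B\to A\vee(B\wedge C)}\ \sd.
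\]
It is a form of the lattice law that $a\vee b=a\vee c$ implies $a\vee b=a\vee(b\wedge c)$. We prove that $\sd$ is admissible in every basic logic $L$. Adding it to a standard Frege system for $L$ therefore gives another Frege system for $L$.

We then construct formulas $\Theta_n$ of size $O(n)$ that have polynomial-size proofs in the enlarged system, but need $2^{\Omega(n)}$ lines in every standard one (Theorem~\ref{thm:main}). Since the bound counts lines, it also applies to standard extended Frege systems. The same formulas work for all eight logics.

\subsubsection{Optimal Frege Systems}

One might hope to restore the equivalence by adding $\sd$, and perhaps finitely many other rules, once and for all. For $\IMALL$ and $\MALL$ we show that this would have an unexpected consequence. To every Turing machine $M$ that accepts no input we associate one admissible rule. With this rule there are polynomial-size proofs of formulas certifying that $M$ accepts no input of length at most $t$ within $t$ steps. It follows that a Frege system simulating all others would give an optimal proof system for $\CPC$ (Theorem~\ref{thm:optimal}). The existence of such a system is a well-known problem of Kraj\'i\v{c}ek and Pudl\'ak \cite{KP}, and the answer is commonly conjectured to be negative.

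\subsection{Methods}

We use one technique to prove that rules are admissible and another to prove the lower bound.

\subsubsection{Admissibility and Minimal Contexts}

J\'onsson \cite{Jonsson} proved that free lattices are semidistributive, and Kowalski \cite{Kowalski} gave a proof of this fact by means of a sequent calculus. Our admissibility arguments also analyze cut-free proofs. Without contraction, the premises of an inference are smaller than its conclusion. As a result, a smallest context that witnesses the failure of one of our rules behaves like a multiset of atoms. If it proves a relevant disjunction, it proves a disjunct. If it proves a relevant fusion, it splits into two parts.

The first property gives the admissibility of $\sd$. The two together allow us to cut a minimal context into a sequence of pieces and read off a computation from it.

\subsubsection{Chu's Construction and Expanders}

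The hard formulas of \cite{Jalali,ATJ} are hard even for $\IPC$, where $\sd$ is derivable. We therefore need a lower bound that is sensitive to the absence of distributivity.

We regard the sequents of a proof as the productions of a grammar that generates multisets of atoms. Extracting Horn-like rules from a proof is an established method \cite{Hrubes,Jer09}, applied to linear logics in \cite{AT}. In our version it is essential to record how many times each atom is used. To handle involutive negation, we interpret each formula by a pair of sets, following Chu's construction \cite{Chu}. The use of this construction for lower bounds, with falsehood as the dualizing object, is due to Akbar Tabatabai and Jalali \cite{ATJ}. Finally, we show that a small grammar cannot generate the edge covers of an expander. This counting argument is of the kind used for DNNF circuits \cite{BCMS} and tropical circuits \cite{Jukna}.

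\section{Preliminaries}\label{sec:prelim}

Formulas are built from atoms by the connectives $0,1,\wedge,\vee,*,\to$, and in some logics also $\top$ and $\bot$. The connective $*$ is \emph{fusion}, the tensor of linear logic, while $\wedge$ and $\vee$ are the additive connectives. Fusion binds most strongly and $\to$ most weakly. An empty fusion is $1$, and $A^k$ is the fusion of $k$ copies of $A$. The \emph{size} of a formula or proof is its number of symbols, where an atom counts as one symbol. We write $[N]=\{1,\dots,N\}$.

A \emph{proof system} for a logic $L$ is a polynomial-time function from strings onto $L$ \cite{CR}, and a preimage of $A$ is a \emph{proof} of $A$. A system $Q$ \emph{simulates} a system $P$ if every formula with a $P$-proof of size $s$ has a $Q$-proof of size $s^{O(1)}$. Two systems are \emph{equivalent} if each simulates the other. A proof system for $L$ is \emph{optimal} if it simulates all proof systems for $L$.

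\subsection{Sequent Calculi}

It is convenient to present the usual calculi in signed notation. A \emph{signed formula} is an expression $+A$ or $-A$, and $\bar\sigma$ denotes $\sigma$ with the opposite sign. We identify a sequent $\Gamma\Rightarrow\Delta$ with the multiset consisting of $+A$ for $A\in\Gamma$ and $-A$ for $A\in\Delta$.

A signed formula $\sigma$ with a binary main connective has one of four kinds and two \emph{components} $\sigma_1,\sigma_2$, as shown in Table~\ref{tab:rules}. Changing the sign exchanges products with splits and sums with choices. The components of $\bar\sigma$ are $\bar\sigma_1,\bar\sigma_2$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Kind & $\sigma$ & $\sigma_1,\sigma_2$ & Rule\\
\hline
product &
$\begin{array}{c}+(A*B)\\-(A\to B)\end{array}$ &
$\begin{array}{c}+A,\,+B\\+A,\,-B\end{array}$ &
\rule[-3ex]{0pt}{7.5ex}$\dfrac{\Sigma,\sigma_1,\sigma_2}{\Sigma,\sigma}$\\
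\hline
split &
$\begin{array}{c}-(A*B)\\+(A\to B)\end{array}$ &
$\begin{array}{c}-A,\,-B\\-A,\,+B\end{array}$ &
\rule[-3ex]{0pt}{7.5ex}$\dfrac{\Sigma_1,\sigma_1\qquad\Sigma_2,\sigma_2}{\Sigma_1,\Sigma_2,\sigma}$\\
\hline
sum &
$\begin{array}{c}+(A\vee B)\\-(A\wedge B)\end{array}$ &
$\begin{array}{c}+A,\,+B\\-A,\,-B\end{array}$ &
\rule[-3ex]{0pt}{7.5ex}$\dfrac{\Sigma,\sigma_1\qquad\Sigma,\sigma_2}{\Sigma,\sigma}$\\
\hline
choice &
$\begin{array}{c}+(A\wedge B)\\-(A\vee B)\end{array}$ &
$\begin{array}{c}+A,\,+B\\-A,\,-B\end{array}$ &
\rule[-3ex]{0pt}{7.5ex}$\dfrac{\Sigma,\sigma_i}{\Sigma,\sigma}\quad(i=1,2)$\\
\hline
\end{tabular}
\caption{The rules for the binary connectives.}
\label{tab:rules}
\end{table}

The calculus $\mathbf{CFL_e}$ consists of the rules in Table~\ref{tab:rules} together with
\[
\frac{}{\sigma,\bar\sigma}\ (\mathrm{id})\qquad
\frac{}{-1}\qquad \frac{}{+0}\qquad
\frac{\Sigma}{\Sigma,+1}\qquad \frac{\Sigma}{\Sigma,-0}\qquad
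\frac{\Sigma_1,\sigma\qquad\Sigma_2,\bar\sigma}{\Sigma_1,\Sigma_2}\ (\mathrm{cut}).
\]
Adding $\top$ and $\bot$ with the axioms $(\Sigma,-\top)$ and $(\Sigma,+\bot)$ gives $\mathbf{MALL}$. Adding \emph{weakening}, which infers $\Sigma,\sigma$ from $\Sigma$, to these two calculi gives $\mathbf{CFL_{ew}}$ and $\mathbf{MALL_w}$. If only sequents with at most one negative formula are allowed, the four calculi become the \emph{single-conclusion} calculi $\mathbf{FL_e}$, $\mathbf{IMALL}$, $\mathbf{FL_{ew}}$, and $\mathbf{IMALL_w}$, respectively.

These are the eight \emph{basic calculi}, and all are subsystems of $\mathbf{MALL_w}$. The logic of a calculus is the set of formulas $A$ such that $\Rightarrow A$ is provable. Proofs are sequences of sequents, so a sequent may be used more than once.

We use two standard facts; see \cite{GJKO,Troelstra}. First, every provable sequent of a basic calculus has a cut-free proof in which $(\mathrm{id})$ is used only for atoms. Second, the calculi are classically sound. To state this, read $*$ as $\wedge$, the constants $1,\top$ as true, and $0,\bot$ as false. A Boolean valuation \emph{satisfies} $+A$ if it makes $A$ true, and $-A$ if it makes $A$ false. Then no valuation satisfies all members of a provable sequent.

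\subsection{Frege Systems}

Let $L$ be a basic logic. A rule $A_1,\dots,A_k/A$ is \emph{derivable} in $L$ if the calculus of $L$ derives $\Rightarrow A$ from the sequents $\Rightarrow A_i$. It is \emph{admissible} in $L$ if every substitution that sends all the $A_i$ into $L$ also sends $A$ into $L$.

Given a finite set $P$ of rules, a \emph{$P$-derivation} is a sequence of formulas, called \emph{lines}, each of which is an assumption or follows from earlier lines by a substitution instance of a rule of $P$. A \emph{$P$-proof} is a derivation without assumptions. As in \cite{Jer09,Jalali,ATJ}, the set $P$ is a \emph{Frege system for $L$} if
\begin{itemize}
\item every formula with a $P$-proof belongs to $L$, and
\item for every derivable rule of $L$, there is a $P$-derivation of its conclusion from its premises.
\end{itemize}
The system is \emph{standard} if all its rules are derivable in $L$.

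\begin{lemma}[{\cite{Jalali}, \cite[Lemma 1]{ATJ}}]\label{lem:standard}
All standard Frege systems for a basic logic are equivalent to each other and to its sequent calculus.
\end{lemma}

We fix a standard Frege system $\LF$ for each basic logic $L$. If a rule $R$ is admissible in $L$, then $\LF+R$ is again a Frege system for $L$. For the lower bound we need a translation into sequents that keeps track of lines.

\begin{lemma}\label{lem:narrow}
For every standard Frege system $P$ for a basic logic there is a constant $c\ge3$ with the following property. If $A\to B$ has a $P$-proof with $\ell$ lines, then $A\Rightarrow B$ has an $\mathbf{MALL_w}$-proof with at most $c\ell$ sequents, each having at most $c$ members.
\end{lemma}
\begin{proof}
Fix a sequent derivation for each of the finitely many rules of $P$, and a derivation of $p\Rightarrow q$ from $\Rightarrow p\to q$. Replace each step of the $P$-proof by the corresponding instance of the derivation of its rule, and finish with an instance of the last derivation. Substitution changes neither the number of sequents nor the number of members of a sequent.
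\end{proof}

\section{Edge-Cover Formulas}\label{sec:formulas}

We now define the separating formulas and prove the two facts about them that will be needed. They are built from expander graphs.

\begin{theorem}[\cite{Bollobas}]\label{thm:expander}
There is $\varepsilon>0$ such that, for every sufficiently large even $n$, some simple $3$-regular graph on $n$ vertices has the following property. Every set $K$ of at most $n/2$ vertices is joined to its complement by at least $\varepsilon|K|$ edges.
\end{theorem}

From now on $n$ ranges over these integers, and $(V,E)$ is such a graph. Let $Z=V\cup E$, where we think of $v\in Z$ as a loop at $v$. For $v\in V$, let $Z(v)$ consist of $v$ and the three edges at $v$.

\begin{definition}
Take atoms $p_z,q_z$ for $z\in Z$, and put
\begin{gather*}
Y_z:=(p_z\wedge1)\vee(q_z\wedge1),\qquad S:=\bigast_{z\in Z}Y_z,\\
\Cov_v:=\bigvee_{z\in Z(v)}p_z,\qquad
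\Cov:=\bigwedge_{v\in V}\Cov_v,\qquad
\Unc:=\bigvee_{v\in V}\ \bigwedge_{z\in Z(v)}q_z.
\end{gather*}
The \emph{edge-cover formula} is $\Theta_n:=S\to\Cov\vee\Unc$.
\end{definition}

Read $p_z$ as ``$z$ is selected'' and $q_z$ as ``$z$ is rejected''. Then $\Theta_n$ says that either every vertex meets a selected element, or some vertex meets only rejected elements. Its size is $O(n)$. The first fact is that each vertex can be checked separately without giving up $S$.

\begin{lemma}\label{lem:local}
For every $v\in V$, the sequent $S\Rightarrow(S\wedge\Unc)\vee(S\wedge\Cov_v)$ has an $\mathbf{FL_e}$-proof of size $n^{O(1)}$.
\end{lemma}
\begin{proof}
Working backwards, decompose the antecedent $S$ into the formulas $Y_z$, and apply the sum rule to the four with $z\in Z(v)$. This leaves sixteen antecedents $\Gamma$, and each $\Gamma\Rightarrow S$ has a proof of polynomial size.

Every member of $\Gamma$ implies $1$. It can therefore be added to an antecedent by the rule for $+1$ and a cut. So, if $\Gamma$ contains $p_z\wedge1$ for some $z\in Z(v)$, we obtain $\Gamma\Rightarrow\Cov_v$. Otherwise, we obtain $\Gamma\Rightarrow q_z$ for all $z\in Z(v)$, and hence $\Gamma\Rightarrow\Unc$. In either case the required succedent follows.
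\end{proof}

The second fact is combinatorial. An edge $e$ is \emph{isolated} in a set $x\subseteq E$ if $e\in x$ and no other edge of $x$ meets $e$.

\begin{lemma}\label{lem:isolated}
Let $K\subseteq V$ with $|K|\le n/2$, and let $x\subseteq E$ be uniformly random. The probability that no edge between $K$ and $V\setminus K$ is isolated in $x$ is at most $(31/32)^{\varepsilon|K|/25}$.
\end{lemma}
\begin{proof}
Let $N(e)$ consist of $e$ and the four other edges meeting it. The event that $e$ is isolated has probability $1/32$ and depends only on $x\cap N(e)$. Each $N(e)$ intersects $N(e')$ for at most $25$ edges $e'$, including $e$ itself. Among the at least $\varepsilon|K|$ edges leaving $K$, we can thus greedily choose at least $\varepsilon|K|/25$ whose sets $N(e)$ are pairwise disjoint. The corresponding events are independent.
\end{proof}

\section{Semidistributivity}\label{sec:sd}

This section proves the separation. We first show that $\sd$ is admissible and gives short proofs of $\Theta_n$. We then associate a model with each sequent proof, and use it to show that standard proofs of $\Theta_n$ are long.

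\subsection{Admissibility and Short Proofs}

Fix a basic calculus. A \emph{context} is a finite multiset $\Sigma$ of signed formulas, all of which must be positive if the calculus is single-conclusion. Its size is the sum of the sizes of its members. We write $\Sigma\Vdash A$, and say that $\Sigma$ \emph{forces} $A$, if the sequent $\Sigma,-A$ is provable. We write $A\le B$ if $A\Rightarrow B$ is provable. By cut, $\Sigma\Vdash A$ and $A\le B$ imply $\Sigma\Vdash B$.

\begin{definition}
A context $\Sigma$ is \emph{$A$-reducible} if there are contexts $\Sigma_1,\dots,\Sigma_k$, where $k\ge0$, such that
\begin{itemize}
\item each $\Sigma_i$ is smaller than $\Sigma$ and forces $A$, and
\item for every context $\Pi$ and formula $A'$, if $\Pi,\Sigma_i\Vdash A'$ for all $i$, then $\Pi,\Sigma\Vdash A'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:irreducible}
Suppose that $\Sigma\Vdash A$ and that $\Sigma$ is not $A$-reducible.
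\begin{itemize}
\item[(i)] If $A=A_1\vee A_2$, then $\Sigma\Vdash A_1$ or $\Sigma\Vdash A_2$.
\item[(ii)] If $A=A_1*A_2$, then $\Sigma=\Pi_1,\Pi_2$ with $\Pi_1\Vdash A_1$ and $\Pi_2\Vdash A_2$.
\item[(iii)] If $A=1$, then $\Sigma$ is empty.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the last inference of a cut-free proof of $\Sigma,-A$ with atomic identity axioms. It is not $(\mathrm{id})$, since $A$ is not an atom. Suppose that its principal formula $\sigma$ belongs to $\Sigma$.

If the inference is not a split rule, it has conclusion $\Sigma',\sigma,-A$ and $k\in\{0,1,2\}$ premises $\Sigma',\Xi_i,-A$, where each $\Xi_i$ is smaller than $\sigma$ and possibly empty. This includes weakening and the axioms for $\top$ and $\bot$. The inference remains correct when $-A$ is replaced by $\Pi,-A'$. Hence the contexts $\Sigma',\Xi_i$ show that $\Sigma$ is $A$-reducible.

If the inference is a split rule, the displayed occurrence of $-A$ comes from one premise, say $\Sigma',\sigma_j,-A$. Keeping the other premise fixed, we see that the single context $\Sigma',\sigma_j$ shows that $\Sigma$ is $A$-reducible. In a single-conclusion calculus, all the contexts just named are positive, because they occur beside $-A$.

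Thus $-A$ is principal. If it were introduced by weakening, then $\Sigma$ would be provable, and further weakenings would show that $\Sigma$ is $A$-reducible with $k=0$. So $-A$ is introduced by its logical rule or axiom, which gives (i)--(iii).
\end{proof}

\begin{theorem}\label{thm:admissible}
The rule $\sd$ is admissible in every basic logic.
\end{theorem}
\begin{proof}
Assume $B\le A\vee C$ and $C\le A\vee B$. Then $A\vee B$ and $A\vee C$ are forced by the same contexts. We claim that all these contexts force $A':=A\vee(B\wedge C)$.

Let $\Sigma$ be a counterexample of least size. All smaller contexts forcing $A\vee B$ or $A\vee C$ force $A'$. Hence $\Sigma$ is neither $(A\vee B)$-reducible nor $(A\vee C)$-reducible. By Lemma~\ref{lem:irreducible}(i), either $\Sigma\Vdash A$, or both $\Sigma\Vdash B$ and $\Sigma\Vdash C$. In each case $\Sigma\Vdash A'$, a contradiction. Applying the claim to the context $+B$ gives $B\le A'$.
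\end{proof}

The rule combines the separate checks of Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:upper}
For every basic logic $L$, the formula $\Theta_n$ has a proof of size $n^{O(1)}$ in $\LF+\sd$.
\end{lemma}
\begin{proof}
Identify $V$ with $[n]$. Put $A:=S\wedge\Unc$, $C_k:=S\wedge\Cov_k$, $B_1:=C_1$, and $B_{k+1}:=B_k\wedge C_{k+1}$. By Lemmas~\ref{lem:standard} and~\ref{lem:local}, the formulas $S\to A\vee C_k$ have $\LF$-proofs of polynomial size. So do $C_k\to S$ and $B_k\to S$.

We prove $S\to A\vee B_k$ successively for $k=1,\dots,n$. The case $k=1$ is already available. Given the formula for $k$, transitivity of implication yields
\[
B_k\to A\vee C_{k+1}\qquad\text{and}\qquad C_{k+1}\to A\vee B_k.
\]
One application of $\sd$ gives $B_k\to A\vee B_{k+1}$. Together with $S\to A\vee B_k$, this gives $S\to A\vee B_{k+1}$ by a fixed derivable rule. Each step adds polynomially many symbols. Finally, $A\vee B_n\to\Cov\vee\Unc$ has an $\LF$-proof of polynomial size, and $\Theta_n$ follows.
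\end{proof}

\subsection{Chu's Construction}

Let $\mathbb{M}$ be the set of finite multisets of atoms, with multiset sum $+$. An \emph{up-set} is a subset of $\mathbb{M}$ that is closed under adding atoms. For $X,X'\subseteq\mathbb{M}$, put
\[
X\cdot X':=\{\mu+\mu'\mid\mu\in X,\ \mu'\in X'\},\qquad
X\multimap X':=\{\mu\mid\{\mu\}\cdot X\subseteq X'\}.
\]
Up-sets are closed under these operations and under $\cup$ and $\cap$. On up-sets, the product is commutative and associative, has unit $\mathbb{M}$, distributes over unions, and satisfies $X\cdot X'\subseteq X$.

Fix an $\mathbf{MALL_w}$-proof $\pi$. We first turn it into a grammar.

\begin{definition}
Whenever a sequent of $\pi$ can be written as $\Sigma,\tau$, we call $\bar\tau\leftarrow\Sigma$ a \emph{production} of $\pi$. A \emph{parse tree} is a finite tree labeled by signed formulas in which every node is of one of two types:
\begin{itemize}
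\item an \emph{atomic leaf}, labeled $+p$ for an atom $p$;
\item a node labeled $\rho$ whose children are labeled by the members of $\Sigma$, for a production $\rho\leftarrow\Sigma$. Here $\Sigma$ may be empty.
\end{itemize}
The \emph{yield} of the tree is the multiset of atoms at its atomic leaves. Let $h(\rho)$ be the up-set of all multisets that contain the yield of some parse tree with root label $\rho$.
\end{definition}

For a multiset $\Sigma$, let $h(\Sigma)$ be the product of the sets $h(\sigma)$ over its members, with $h(\emptyset)=\mathbb{M}$.

\begin{lemma}\label{lem:h}
\begin{itemize}
\item[(i)] If $\rho\leftarrow\Sigma$ is a production, then $h(\Sigma)\subseteq h(\rho)$.
\item[(ii)] If $\mu\in h(\rho)$, then every valuation making the atoms of $\mu$ true satisfies $\rho$.
\item[(iii)] If the sequent $\Sigma$ is provable in $\mathbf{MALL_w}$, then $h(\Sigma)=\emptyset$.
\end{itemize}
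\end{lemma}
\begin{proof}
For (i), join the parse trees under a new root. For (ii), use induction on the parse tree. If $\bar\tau\leftarrow\Sigma$ is a production and a valuation satisfies all members of $\Sigma$, then it satisfies $\bar\tau$ by classical soundness. For (iii), if $h(\Sigma)$ were nonempty, then by (ii) the valuation making all atoms true would satisfy every member of $\Sigma$.
\end{proof}

The sets $h(\sigma)$ need not respect the connectives. We refine them so that they do.

\begin{definition}\label{def:model}
Define up-sets $\sem{\sigma}:=h(\sigma)\cap e(\sigma)$ by recursion on formulas, where
\[
e(\sigma):=
\begin{cases}
\mathbb{M} & \text{if $\sigma$ is a signed atom or constant,}\\
\sem{\sigma_1}\cdot\sem{\sigma_2} & \text{if $\sigma$ is a product,}\\
(\sem{\bar\sigma_1}\multimap\sem{\sigma_2})\cap(\sem{\bar\sigma_2}\multimap\sem{\sigma_1}) & \text{if $\sigma$ is a split,}\\
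\sem{\sigma_1}\cup\sem{\sigma_2} & \text{if $\sigma$ is a sum,}\\
\sem{\sigma_1}\cap\sem{\sigma_2} & \text{if $\sigma$ is a choice.}
\end{cases}
\]
For a multiset $\Sigma$, let $\sem{\Sigma}$ be the product of the sets $\sem{\sigma}$ over its members.
\end{definition}

\begin{remark}
Apart from the intersection with $h$, the clauses for the binary connectives are Chu's operations on the pairs $(\sem{+A},\sem{-A})$. They correspond to the clauses of the translations $A^t$ and $A^s$ in \cite{ATJ}.
\end{remark}

\begin{theorem}\label{thm:sound}
If $\Sigma,\tau$ is a sequent of $\pi$, then $\sem{\Sigma}\subseteq\sem{\bar\tau}$.
\end{theorem}
\begin{proof}
By induction along $\pi$. The cases are checked in Section~\ref{sec:details}.
\end{proof}

\subsection{Lower Bound and Separation}

Theorem~\ref{thm:sound} shows that the grammar of a proof of $\Theta_n$ generates many edge covers. An isolated edge of a cover is needed by both of its endpoints, but its atom can occur at only one leaf of a parse tree. This forces the grammar to be large.

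\begin{lemma}\label{lem:lower}
In every standard Frege system for a basic logic, every proof of $\Theta_n$ has $2^{\Omega(n)}$ lines.
\end{lemma}
\begin{proof}
Suppose that $\Theta_n$ has a proof with $\ell$ lines. Let $c$ be the constant of Lemma~\ref{lem:narrow}, and take the resulting proof of $S\Rightarrow\Cov\vee\Unc$. Enumerate $Z$ as $z_1,z_2,\dots$, so that $S$ is the last of the formulas $S_1:=Y_{z_1}$ and $S_{k+1}:=S_k*Y_{z_{k+1}}$. Append proofs of all the sequents
\begin{equation}\label{eq:extra}
p_z\Rightarrow Y_z,\qquad q_z\Rightarrow Y_z,\qquad S_k,Y_{z_{k+1}}\Rightarrow S_{k+1}.
\end{equation}
We obtain an $\mathbf{MALL_w}$-proof $\pi$ with at most $c\ell+O(n)$ sequents, each having at most $c$ members. We use the grammar and the model of $\pi$.

\medskip
\emph{Step 1: the grammar generates covers.} For $x\subseteq E$, let $x^+\subseteq Z$ consist of $x$ and the vertices that meet no edge of $x$. Let $\mu_x$ contain one copy of $p_z$ for each $z\in x^+$, and one copy of $q_z$ for each $z\in Z\setminus x^+$. Every atom $p$ satisfies $\{p\}\in\sem{+p}$. So Theorem~\ref{thm:sound}, applied to \eqref{eq:extra} and to $S\Rightarrow\Cov\vee\Unc$, gives
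\[
\mu_x\in\sem{+S}\subseteq\sem{+(\Cov\vee\Unc)}\subseteq h(+\Cov)\cup h(+\Unc).
\]
The set $x^+$ meets every $Z(v)$. Hence the valuation that makes exactly the atoms of $\mu_x$ true falsifies $\Unc$. By Lemma~\ref{lem:h}(ii), we conclude that $\mu_x\in h(+\Cov)$. Fix a parse tree with root label $+\Cov$ whose yield is contained in $\mu_x$.

\medskip
\emph{Step 2: a balanced node.} Say that a multiset \emph{covers} a vertex $v$ if it contains $p_z$ for some $z\in Z(v)$. For a signed formula $\rho$, put
\[
K(\rho):=\{v\in V\mid\text{every member of $h(\rho)$ covers $v$}\}.
\]
This set does not depend on $x$. By Lemma~\ref{lem:h}(ii), we have $K(+\Cov)=V$. For an atom $p$ we have $|K(+p)|\le2$, since $\{p\}\in h(+p)$. Moreover, every production $\rho\leftarrow\Sigma$ satisfies
\[
K(\rho)\subseteq\bigcup_{\sigma\in\Sigma}K(\sigma).
\]
Indeed, if $v$ lies outside the union, choose for each member $\sigma$ of $\Sigma$ a multiset in $h(\sigma)$ that does not cover $v$. Their sum belongs to $h(\rho)$ and does not cover $v$.

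Start at the root of the parse tree. As long as the current label has $|K|>n/2$, the node is not an atomic leaf, and we can move to a child for which $|K|$ is smaller by a factor of at most $c$. We arrive at a node whose label $\rho$ satisfies
\begin{equation}\label{eq:balanced}
\frac{n}{2c}<|K(\rho)|\le\frac n2.
\end{equation}
This node is not the root, so $\rho$ is a member of a sequent of $\pi$.

\medskip
\emph{Step 3: no isolated edge leaves $K(\rho)$.} Let $\nu$ be the yield of the subtree at this node, and let $\nu'$ be the multiset of atoms at the remaining atomic leaves. Then $\nu+\nu'$ is contained in $\mu_x$.

Since $\nu\in h(\rho)$, it covers all of $K(\rho)$. We claim that $\nu'$ covers every $w\notin K(\rho)$. Choose $\mu\in h(\rho)$ that does not cover $w$. Replacing the subtree by a parse tree witnessing $\mu\in h(\rho)$ shows that $\mu+\nu'\in h(+\Cov)$. So $\mu+\nu'$ covers $w$, and hence $\nu'$ does.

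Suppose now that an edge $vw$ with $v\in K(\rho)$ and $w\notin K(\rho)$ is isolated in $x$. Then $p_{vw}$ is the only atom of $\mu_x$ that covers $v$, and the only one that covers $w$. It must therefore occur in both $\nu$ and $\nu'$. This is impossible, since it occurs only once in $\mu_x$.

\medskip
\emph{Step 4: counting.} We have shown that, for every $x\subseteq E$, some member $\rho$ of a sequent of $\pi$ satisfies \eqref{eq:balanced} and is such that no edge leaving $K(\rho)$ is isolated in $x$. Lemma~\ref{lem:isolated} and the union bound give
\[
1\le c\,(c\ell+O(n))\cdot(31/32)^{\varepsilon n/(50c)}.
\]
Thus $\ell\ge2^{\Omega(n)}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be a basic logic. Then $\LF+\sd$ is a Frege system for $L$. The formulas $\Theta_n$, of size $O(n)$, have proofs of size $n^{O(1)}$ in this system, while their proofs in any standard Frege system for $L$ have $2^{\Omega(n)}$ lines. In particular, the Frege systems for $L$ are not all equivalent.
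\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:admissible} with Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
\end{proof}

\begin{remark}
The lower bound is optimal up to the constant in the exponent. In a cut-free proof of a formula of size $s$, each sequent is determined by a set of subformula occurrences. There are thus at most $2^s$ distinct sequents, each of size $O(s)$. By Lemma~\ref{lem:standard}, every theorem of size $s$ has a standard Frege proof of size $2^{O(s)}$.
\end{remark}

\section{Optimal Frege Systems}\label{sec:optimal}

Throughout this section, $L$ is $\IMALL$ or $\MALL$. We encode computations as words that avoid certain patterns, and associate a rule with each set of patterns. A minimal context violating the rule would spell out such a word. So the rule is admissible when no such word exists. We then give instances of the rule whose premises have short proofs, and whose conclusions exclude the words of a prescribed length.

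\begin{definition}
A \emph{pattern system} $\calS=(\calA,s,f,\calP)$ consists of a finite alphabet $\calA$, distinct letters $s,f\in\calA$, and a finite set $\calP$ of words over $\calA\cup\{\Box\}$, called \emph{patterns}. A word \emph{$m$-matches} a pattern if it results from the pattern by replacing each $\Box$ with a word of length $m$. For $1\le m\le N-2$, an \emph{$(N,m)$-run} is a word in $\calA^N$ that begins with $s$, ends with $f$, and has no contiguous subword that $m$-matches a pattern.
\end{definition}

By a \emph{machine} we mean a deterministic Turing machine with binary inputs and one tape, infinite to the right. Its head starts on a permanent left endmarker. It accepts by reaching a designated non-initial state on the endmarker, after which its configuration does not change.

\begin{lemma}\label{lem:tableau}
From a machine $M$ one can compute in polynomial time a pattern system $\calS_M$ with the following properties.
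\begin{itemize}
\item[(i)] If $M$ accepts no input, then $\calS_M$ has no runs.
\item[(ii)] If $t\ge1$ and $M$ accepts an input of length at most $t$ within $t$ steps, then $\calS_M$ has a $(t^2+2t+2,\,t)$-run.
\end{itemize}
\end{lemma}
\begin{proof}
Write the usual computation tableau row by row. The patterns are listed in Section~\ref{sec:details}.
\end{proof}

The rule for $\calS$ has the schematic variables $B,F,J,H,U,O$ and $T_a$ for $a\in\calA$. To understand it, imagine a word stored as a multiset of tokens, one for each position. Then $T_a$ describes a token with letter $a$, and $B$ an arbitrary collection of tokens. The variable $F$ describes a full word, $J$ a collection that is not a full word, and $H$ a suffix. Finally, $U$ and $O$ describe collections with fewer than $m$ and at least $m$ tokens.

\begin{definition}\label{def:rule}
Put $T:=\bigvee_{a\in\calA}T_a$ and $T_\Box:=O\wedge(T*U)$. For a word $u$ over $\calA\cup\{\Box\}$, define $\langle u\rangle:=H$ if $u$ is empty, and
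\[
\langle au\rangle:=H\wedge(T_a*\langle u\rangle)\qquad(a\in\calA\cup\{\Box\}).
\]
Let $\Err$ be the disjunction of the following formulas:
\begin{itemize}
\item[(E1)] $T\wedge1$;
\item[(E2)] $(T*U)\wedge(T*O)$;
\item[(E3)] $F\wedge U$ and $F\wedge(T*T*U)$;
\item[(E4)] $F\wedge\langle a\rangle$ for $a\in\calA\setminus\{s\}$, and $H\wedge T_a$ for $a\in\calA\setminus\{f\}$;
\item[(E5)] $\langle u\rangle$ for $u\in\calP$.
\end{itemize}
The rule $R_\calS$ has the six premises
\begin{gather*}
1\vee T\vee F\vee J\vee H\vee U\vee O\vee(B*B)\to B,\\
B\to F\vee J,\qquad B\to U\vee O,\\
F\to H,\qquad H\to1\vee(T*H),\qquad 1\to U,
\end{gather*}
and the conclusion $B\to J\vee(\top*\Err)$.
\end{definition}

\begin{lemma}\label{lem:rule}
If $\calS$ has no runs, then $R_\calS$ is admissible in $L$.
\end{lemma}
\begin{proof}
Substitute arbitrary formulas for the variables, keeping their names. Suppose that the premises belong to $L$ and the conclusion does not. Then some context forces $B$ but not $J\vee(\top*\Err)$. Let $\Sigma$ be one of least size. No submultiset of $\Sigma$ forces $\Err$, since its complement forces $\top$. We construct a run from $\Sigma$.

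Call a submultiset $\Pi$ of $\Sigma$ a \emph{block} if its complement $\Sigma-\Pi$ forces $B$. Since $1\le B$, the context $\Sigma$ is a block. We claim that
\begin{equation}\label{eq:block}
\text{if $\Pi$ is a block and $A\le B$, then $\Pi$ is not $A$-reducible.}
\end{equation}
Suppose that $\Xi_1,\dots,\Xi_k$ witness reducibility. Each context $(\Sigma-\Pi),\Xi_i$ is smaller than $\Sigma$ and forces $B*B$, and hence $B$. By minimality it forces $J\vee(\top*\Err)$. Then so does $\Sigma$, a contradiction. This proves \eqref{eq:block}. By the first premise, every formula to which we apply Lemma~\ref{lem:irreducible} below is $\le B$.

\medskip
\emph{Step 1: the word.} Since $\Sigma\Vdash F\vee J$ and $\Sigma\nVdash J$, Lemma~\ref{lem:irreducible} gives $\Sigma\Vdash F$. Hence $\Sigma_0:=\Sigma$ forces $H$. Suppose that we have written
\[
\Sigma=\Pi_1,\dots,\Pi_i,\Sigma_i,\qquad\text{with }\Pi_1,\dots,\Pi_i\text{ each forcing $T$ and }\Sigma_i\Vdash H.
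\]
Then $\Sigma_i$ is a block, as $T^i\le B$, and it forces $1\vee(T*H)$. By Lemma~\ref{lem:irreducible}, either $\Sigma_i$ is empty, or $\Sigma_i=\Pi_{i+1},\Sigma_{i+1}$ with $\Pi_{i+1}\Vdash T$ and $\Sigma_{i+1}\Vdash H$. By (E1), the part $\Pi_{i+1}$ is nonempty. So the process reaches an empty $\Sigma_N$.

For $I\subseteq[N]$, let $\Pi_I$ be the multiset sum of the $\Pi_i$ with $i\in I$. Every $\Pi_I$ forces $B$, and so every $\Pi_I$ is a block. By Lemma~\ref{lem:irreducible}(i), each $\Pi_I$ forces $U$ or $O$, and each $\Pi_i$ forces $T_{a_i}$ for some letter $a_i$.

The empty context forces $U$, so (E3) gives $N\ge1$. We have $\Sigma\Vdash F\wedge\langle a_1\rangle$ and $\Pi_N=\Sigma_{N-1}\Vdash H\wedge T_{a_N}$. Thus (E4) gives $a_1=s$ and $a_N=f$. In particular, $N\ge2$.

\medskip
\emph{Step 2: the number $m$.} We show that there are no sets $I,I'$ with
\begin{equation}\label{eq:clash}
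|I|=|I'|<N,\qquad\Pi_I\Vdash U,\qquad\Pi_{I'}\Vdash O.
\end{equation}
Given such sets, pass from $I$ to $I'$ by exchanging one element at a time. Each context along the way forces $U$ or $O$. So we may assume that $I$ and $I'$ are equal or differ by one exchange. Both are then contained in a set $I''$ of size $|I|+1$. The context $\Pi_{I''}$ forces $T*U$ and $T*O$, contrary to (E2).

By (E3), the context $\Pi_{[N-2]}$ does not force $U$, so it forces $O$. Let $m\le N-2$ be the least size of a set $I$ with $\Pi_I\Vdash O$. Since \eqref{eq:clash} is impossible and $\Pi_\emptyset\Vdash U$, we have $m\ge1$. For the same reason, every $\Pi_I$ with $|I|=m$ fails to force $U$ and hence forces $O$. By the minimality of $m$, every $\Pi_I$ with $|I|=m-1$ forces $U$. Therefore $\Pi_I\Vdash T_\Box$ whenever $|I|=m$.

\medskip
\emph{Step 3: the patterns.} By induction on the length of $u$, if a prefix of $a_{i+1}\dots a_N$ $m$-matches $u$, then $\Sigma_i\Vdash\langle u\rangle$. Indeed, every $\Sigma_i$ forces $H$. For a letter we split off $\Pi_{i+1}$, and for $\Box$ we split off $\Pi_{i+1},\dots,\Pi_{i+m}$. By (E5), this never happens for $u\in\calP$. Hence $a_1\dots a_N$ is an $(N,m)$-run, a contradiction.
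\end{proof}

We next make the intended reading of the variables precise.

\begin{definition}\label{def:instance}
Let $1\le m\le N-2$. Take atoms $p_{i,a}$ for $i\in[N]$ and $a\in\calA$, and put
\[
X_i:=\bigvee_{a\in\calA}p_{i,a},\qquad
B_0:=\bigast_{i\in[N]}(1\vee X_i),\qquad
\Dup:=\top*\bigvee_{i\in[N]}X_i^2.
\]
The \emph{$(N,m)$-instance} of $R_\calS$ is given by
\begin{align*}
T_a&:=\bigvee_{i\in[N]}p_{i,a}, & B&:=\Dup\vee B_0,\\
F&:=\bigast_{i\in[N]}X_i, & J&:=\Dup\vee\bigvee_{i\in[N]}\ \bigast_{j\ne i}(1\vee X_j),\\
U&:=(1\vee T)^{m-1}, & O&:=\Dup\vee(T^m*B),\\
H&:=\bigvee_{i=0}^{N}\ \bigast_{j>i}X_j.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:premises}
For fixed $\calS$, the premises of the $(N,m)$-instance of $R_\calS$ have $\LF$-proofs of size $N^{O(1)}$.
\end{lemma}
\begin{proof}
The derivations are given in Section~\ref{sec:details}.
\end{proof}

\begin{lemma}\label{lem:faithful}
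If the conclusion of the $(N,m)$-instance of $R_\calS$ belongs to $L$, then $\calS$ has no $(N,m)$-run.
\end{lemma}
\begin{proof}
Suppose that $a_1\dots a_N$ is such a run, and let $\Gamma$ be the context consisting of $+p_{i,a_i}$ for $i\in[N]$. Then $\Gamma\Vdash B$, so $\Gamma\Vdash J\vee(\top*\Err)$.

All formulas involved are built from atoms by $1,\top,\wedge,\vee,*$. Let $A$ be such a formula and let $\Gamma'\subseteq\Gamma$. There is no weakening, so a cut-free proof of $\Gamma',-A$ ends with an identity axiom or with the rule or axiom for $-A$. Thus $\Gamma'$ forces an atom only if it consists of that atom, and forces $1$ only if it is empty. It forces a conjunction only if it forces both conjuncts, a disjunction only if it forces a disjunct, and a fusion only if it splits into parts forcing the factors.

It follows that $\Gamma'$ always forces $B_0$ and never forces $\Dup$. Moreover,
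\begin{itemize}
\item $\Gamma'\Vdash T_a$ iff $\Gamma'$ is a single atom with letter $a$;
\item $\Gamma'\Vdash F$ iff $\Gamma'=\Gamma$, and $\Gamma'\Vdash J$ iff $\Gamma'\ne\Gamma$;
\item $\Gamma'\Vdash H$ iff $\Gamma'$ consists of the atoms of a suffix of the run;
\item $\Gamma'$ forces $U$, $O$, or $T_\Box$ iff it has fewer than $m$, at least $m$, or exactly $m$ members, respectively.
\end{itemize}
By induction on $u$, it forces $\langle u\rangle$ iff it consists of the atoms of a suffix that begins with an $m$-match of $u$. By the definition of a run, no $\Gamma'$ forces any of (E1)--(E5). Since $\Gamma\nVdash J$, we have a contradiction.
\end{proof}

For a machine $M$ and $t\ge1$, let $\Lambda_{M,t}$ be the conclusion of the $(t^2+2t+2,\,t)$-instance of $R_{\calS_M}$. It is computable in time polynomial in $|M|+t$.

\begin{corollary}\label{cor:machines}
\begin{itemize}
\item[(i)] If $\Lambda_{M,t}\in L$, then $M$ accepts no input of length at most $t$ within $t$ steps.
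\item[(ii)] If $M$ accepts no input, then $\LF+R_{\calS_M}$ is a Frege system for $L$ in which the formulas $\Lambda_{M,t}$ have proofs of size polynomial in $t$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) follows from Lemmas~\ref{lem:tableau}(ii) and~\ref{lem:faithful}. Part (ii) follows from Lemmas~\ref{lem:tableau}(i), \ref{lem:rule}, and~\ref{lem:premises}, using one application of the rule.
\end{proof}

It remains to apply the known connection between optimal proof systems and bounded consistency or non-halting statements \cite{KP,Monroe}. We include the argument.

\begin{theorem}\label{thm:optimal}
Let $L$ be $\IMALL$ or $\MALL$. If some proof system for $L$ simulates all Frege systems for $L$, then $\CPC$ has an optimal proof system. In particular, unless $\CPC$ has an optimal proof system, every Frege system for $L$ fails to simulate some other Frege system for $L$.
\end{theorem}
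\begin{proof}
Let $Q$ simulate all Frege systems for $L$. Given a deterministic transducer $P$, construct in polynomial time a machine $M_P$ that behaves as follows. On an input coding a pair $(\pi,\alpha)$, it runs $P$ on $\pi$, and accepts iff the output is a classical formula and $\alpha$ is an assignment falsifying it. It accepts no other inputs. Fix a polynomial $g$, independent of $P$, with the following property. If $P$ outputs a non-tautological formula on $\pi$ within $r$ steps, then $M_P$ accepts an input of length at most $t$ within $t$ steps, where $t:=g(|P|+|\pi|+r)$.

Define a polynomial-time function $Q^*$. It maps $(P,\pi,1^r,\rho)$ to a formula $\varphi$ if $P$ outputs $\varphi$ on $\pi$ within $r$ steps and $\rho$ is a $Q$-proof of $\Lambda_{M_P,t}$. It maps all other strings to a fixed tautology. By Corollary~\ref{cor:machines}(i), every value of $Q^*$ is a tautology.

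Now let $P$ compute a proof system for $\CPC$ in polynomial time. Then $M_P$ accepts no input. By Corollary~\ref{cor:machines}(ii) and the choice of $Q$, the formulas $\Lambda_{M_P,t}$ have $Q$-proofs of size polynomial in $t$. So each $P$-proof $\pi$ extends to a $Q^*$-proof of the same formula of size polynomial in $|\pi|$. Thus $Q^*$ is a proof system for $\CPC$ that simulates all others.
\end{proof}

\section{Conclusion and Future Work}

For the basic contraction-free logics, the complexity of Frege proofs depends on the choice of rules. One lattice-theoretic rule, which adds no theorems, already shortens proofs exponentially. For $\IMALL$ and $\MALL$, no finite collection of admissible rules gives a strongest system unless $\CPC$ has an optimal proof system. The usual restriction to standard Frege systems is therefore a substantial one.

Several questions remain. We do not know whether every Frege system for $\MALL$ has a superpolynomial lower bound. This would follow from $\mathrm{NP}\ne\mathrm{PSPACE}$, but an unconditional proof must deal with rules such as $R_\calS$. We also do not know whether the hypothesis on $\CPC$ can be removed from Theorem~\ref{thm:optimal}, or whether that theorem holds in the presence of weakening. Finally, Lemma~\ref{lem:irreducible} relies on the absence of contraction. Our results leave the equivalence of Frege systems open for $\mathsf{FL_{ec}}$ and for linear logic with exponentials.

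\section{Detailed Proofs}\label{sec:details}

Here we give the three verifications postponed above.

\medskip
\noindent\textbf{Theorem~\ref{thm:sound}.} \emph{If $\Sigma,\tau$ is a sequent of $\pi$, then $\sem{\Sigma}\subseteq\sem{\bar\tau}$.}

\begin{proof}
We use induction on the position of the sequent in $\pi$, for all choices of the occurrence $\tau$ at once. For $(\mathrm{id})$, the multiset $\Sigma$ consists of $\bar\tau$, and there is nothing to prove. For the other inferences we distinguish two cases.

\medskip
\emph{Case 1: $\tau$ is principal.} By Lemma~\ref{lem:h}(i), we have $\sem{\Sigma}\subseteq h(\Sigma)\subseteq h(\bar\tau)$. It remains to show that $\sem{\Sigma}\subseteq e(\bar\tau)$.

\begin{itemize}
\item \emph{Weakening.} The premise $\Sigma$ is provable, so $\sem{\Sigma}=\emptyset$ by Lemma~\ref{lem:h}(iii).
\item \emph{A rule or axiom for a constant.} Here $e(\bar\tau)=\mathbb{M}$.
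\item \emph{Product.} The premise is $\Sigma,\tau_1,\tau_2$. The induction hypothesis gives $\sem{\Sigma}\cdot\sem{\tau_1}\subseteq\sem{\bar\tau_2}$ and $\sem{\Sigma}\cdot\sem{\tau_2}\subseteq\sem{\bar\tau_1}$. Hence
\[
\sem{\Sigma}\subseteq(\sem{\tau_1}\multimap\sem{\bar\tau_2})\cap(\sem{\tau_2}\multimap\sem{\bar\tau_1})=e(\bar\tau).
\]
\item \emph{Split.} The premises are $\Sigma_1,\tau_1$ and $\Sigma_2,\tau_2$, where $\Sigma=\Sigma_1,\Sigma_2$. Hence $\sem{\Sigma}\subseteq\sem{\bar\tau_1}\cdot\sem{\bar\tau_2}=e(\bar\tau)$.
\item \emph{Sum.} The two premises give $\sem{\Sigma}\subseteq\sem{\bar\tau_1}\cap\sem{\bar\tau_2}=e(\bar\tau)$.
\item \emph{Choice.} The premise gives $\sem{\Sigma}\subseteq\sem{\bar\tau_i}\subseteq\sem{\bar\tau_1}\cup\sem{\bar\tau_2}=e(\bar\tau)$.
\end{itemize}

\emph{Case 2: $\tau$ is not principal.} Except in the case of cut, write $\Sigma=\Sigma',\sigma$, where $\sigma$ is principal.

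\begin{itemize}
\item \emph{Weakening, or the rule for $+1$ or $-0$.} We have $\sem{\Sigma}\subseteq\sem{\Sigma'}\subseteq\sem{\bar\tau}$.
\item \emph{The axiom for $-\top$ or $+\bot$.} The sequent consisting of $\sigma$ alone is provable. So $\sem{\sigma}=\emptyset$ by Lemma~\ref{lem:h}(iii), and $\sem{\Sigma}=\emptyset$.
\item \emph{Product.} We have $\sem{\Sigma}\subseteq\sem{\Sigma'}\cdot\sem{\sigma_1}\cdot\sem{\sigma_2}\subseteq\sem{\bar\tau}$.
\item \emph{Sum.} We have $\sem{\Sigma}\subseteq\sem{\Sigma',\sigma_1}\cup\sem{\Sigma',\sigma_2}\subseteq\sem{\bar\tau}$.
\item \emph{Choice.} We have $\sem{\Sigma}\subseteq\sem{\Sigma',\sigma_i}\subseteq\sem{\bar\tau}$.
\item \emph{Split.} By symmetry, assume that the premises are $\Sigma_1,\sigma_1$ and $\Sigma_2,\sigma_2,\tau$. The first gives $\sem{\Sigma_1}\subseteq\sem{\bar\sigma_1}$. Since $\sem{\sigma}\subseteq\sem{\bar\sigma_1}\multimap\sem{\sigma_2}$, we get $\sem{\Sigma_1,\sigma}\subseteq\sem{\sigma_2}$. Hence $\sem{\Sigma}\subseteq\sem{\Sigma_2,\sigma_2}\subseteq\sem{\bar\tau}$.
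\item \emph{Cut.} By symmetry, assume that the premises are $\Sigma_1,\sigma$ and $\Sigma_2,\bar\sigma,\tau$. Then $\sem{\Sigma_1}\subseteq\sem{\bar\sigma}$, so $\sem{\Sigma}\subseteq\sem{\Sigma_2,\bar\sigma}\subseteq\sem{\bar\tau}$.\qedhere
\end{itemize}
\end{proof}

\noindent\textbf{Lemma~\ref{lem:tableau}.} \emph{From a machine $M$ one can compute in polynomial time a pattern system $\calS_M$ such that: (i) if $M$ accepts no input, then $\calS_M$ has no runs; (ii) if $t\ge1$ and $M$ accepts an input of length at most $t$ within $t$ steps, then $\calS_M$ has a $(t^2+2t+2,\,t)$-run.}

\begin{proof}
Let $\triangleright$ be the endmarker, $\beta$ the blank, and $q_0,q_{\mathrm{acc}}$ the initial and accepting states. The \emph{plain} letters are a separator $\#$, the tape symbols, and the pairs of a state and a tape symbol. There are also five \emph{marked} letters, $\#'$, $(q_0,\triangleright)'$, $0'$, $1'$, and $\beta'$. Write $a^\circ$ for the letter $a$ with any mark removed. Put $s:=\#'$ and $f:=(q_{\mathrm{acc}},\triangleright)$.

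For plain letters $a,b,c$, let $\delta(a,b,c)$ be the next content of a cell that holds $b$ and has neighbors $a$ and $c$. A neighbor $\#$ is treated as a cell without the head, and $\delta(a,\#,c):=\#$. In the remaining cases with more than one head, let $\delta(a,b,c):=\beta$. The patterns are:
\begin{itemize}
\item[(a)] all $ab$, with $b$ marked, that occur in no word of $\#'\,(q_0,\triangleright)'\,\{0',1'\}^*\,\{\beta'\}^*$;
\item[(b)] all $s\,\Box\,b$ with $b$ plain;
\item[(c)] all $s\,b\,\Box\,d$ with $d\ne\#$;
\item[(d)] all $a\,b\,c\,\Box\,d$ with $d\ne\delta(a^\circ,b^\circ,c^\circ)$.
\end{itemize}

For (i), let $a_1\dots a_N$ be an $(N,m)$-run, and put $w:=m+2\le N$. By (b), the letter $a_w$ is marked. By (a), the word $a_1\dots a_w$ is then a marked separator followed by the first $m+1$ cells of a marked initial configuration, for an input of length at most $m$. By (c) and (d),
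\[
a_{w+1}=\#\qquad\text{and}\qquad a_{i+w}=\delta(a_{i-1}^\circ,a_i^\circ,a_{i+1}^\circ)\quad(i\ge2),
\]
whenever these positions exist. So the successive rows of length $w$, the last possibly incomplete, list the configurations of $M$ on that input for as long as the head stays within the $m+1$ cells. If it leaves them, no later row contains a state. Since $f$ occurs in the run, $M$ accepts the input.

For (ii), take $m=t$. During the first $t$ steps, the head stays within the first $t+1$ cells. Write the rows for times $0,\dots,t-1$, marking the first, and then the first two letters of the row for time $t$. This word has length $t(t+2)+2$, ends with $f$, and avoids all the patterns.
\end{proof}

\noindent\textbf{Lemma~\ref{lem:premises}.} \emph{For fixed $\calS$, the premises of the $(N,m)$-instance of $R_\calS$ have $\LF$-proofs of size $N^{O(1)}$.}

\begin{proof}
By Lemma~\ref{lem:standard}, it suffices to give $\mathbf{IMALL}$-proofs. We use polynomially many of the following steps, all on formulas of polynomial size: a rule of the calculus, rearranging a fusion, inserting or deleting a factor $1$, replacing a factor by a consequence of it, and distributing a fusion over one disjunctive factor. Each step has polynomial cost. We also use $\Dup*A\Rightarrow\Dup$, which follows from $\top*A\Rightarrow\top$.

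\begin{itemize}
\item \emph{The formulas $1,T,F,H,J$ imply $B$.} Each of $1$, $p_{i,a}$, $\bigast_{j>i}X_j$, and $\bigast_{j\ne i}(1\vee X_j)$ implies $B_0$: insert the missing factors $1$, and then replace the $j$th factor by $1\vee X_j$ for every $j$.

\item \emph{$B*B\Rightarrow B$.} For $0\le k\le N$, put
\[
D_k:=\Big(\bigast_{i\le k}(1\vee X_i)\Big)*\Big(\bigast_{i>k}(1\vee X_i)^2\Big).
\]
From $(1\vee X_i)^2\Rightarrow(1\vee X_i)\vee X_i^2$ we get $D_k\Rightarrow D_{k+1}\vee\Dup$ for $k<N$. Together with $B_0*B_0\Rightarrow D_0$ and $D_N\Rightarrow B_0$, this gives $B_0*B_0\Rightarrow B$. The other three cases of $B*B$ contain a factor $\Dup$ and imply $\Dup$.

\item \emph{The formulas $U$, $O$, and $T^j$ for $j\le N$ imply $B$.} Use $1\vee T\Rightarrow B$ and at most $N$ applications of $B*B\Rightarrow B$. This completes the first premise.

\item \emph{$B\Rightarrow F\vee J$.} Put
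\[
F_k:=\Big(\bigast_{i\le k}X_i\Big)*\Big(\bigast_{i>k}(1\vee X_i)\Big).
\]
Distributing over the factor $1\vee X_{k+1}$ gives $F_k\Rightarrow F_{k+1}\vee J$ for $k<N$. Now use $B_0\Rightarrow F_0$, $F_N\Rightarrow F$, and $\Dup\Rightarrow J$.

\item \emph{$B\Rightarrow U\vee O$.} From $X_i\Rightarrow T$ we get $B_0\Rightarrow(1\vee T)^N$. Induction on $k$ gives $(1\vee T)^k\Rightarrow\bigvee_{j=0}^kT^j$. We have $T^j\Rightarrow U$ for $j<m$, and $T^j\Rightarrow T^m*B$ for $j\ge m$. Finally, $\Dup\Rightarrow O$.

\item \emph{The last three premises.} The formula $F$ is a disjunct of $H$. The last disjunct of $H$ is $1$, and every other disjunct implies the fusion of $T$ with the next one. Finally, $1\Rightarrow U$ follows by inserting factors $1$.\qedhere
\end{itemize}
\end{proof}

\end{document}
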